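# The topology of linear orbit closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every plane curve we construct a compactification of $\mathrm{PGL}(3)$ with quotient singularities that dominates the closure of the curve's linear orbit. Under mild hypotheses the map is semismall. This gives a closed formula for the intersection Betti numbers, allowing arbitrary singularities and multiple components. The construction also gives the Euler characteristic of the orbit closure of every plane curve. In all dimensions, we prove a Lefschetz theorem for invariant varieties of hypersurfaces, and a formula for the ordinary Betti numbers of the orbit closure of a general hypersurface of large degree.

## §0. Introduction

The closure of a torus orbit in projective space is governed by a polytope. The volume gives the degree, the vertices give the Euler characteristic, and the face lattice gives the intersection Betti numbers [Fi]. There is a similar theory for two-sided compactifications of reductive groups [BJ].

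The *linear orbit* of a plane curve $C$, its orbit under $\mathrm{PGL}(3)$, lies outside these theories. Its closure $X$ is typically a singular eightfold with infinitely many orbits. Aluffi and Faber computed the degree of $X$ for every $C$ in [AF3], and listed the Euler characteristic and the Poincaré polynomial among the questions left open. Which features of $C$ do these invariants see? Does any cohomology theory of $X$ detect $C$ as a Riemann surface? What remains true for hypersurfaces?

Our main result, Theorem 3.1, is a closed formula for the intersection Betti numbers. Its ingredients are the genera of the components of $C$, the Newton polygons and Puiseux expansions at special points, and three counts of exceptional lines and points. For example, each Puiseux pair of an irreducible singularity contributes the same polynomial. The formula also identifies $IH^3$ with the first cohomology of the normalized curve. Theorem 3.5 gives the Euler characteristic of $X$ for every plane curve.

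Ordinary cohomology behaves quite differently. For a general curve of any degree $d\ge9$ the odd Betti numbers of $X$ vanish, and the even ones are
$$1,\ 1,\ 1,\ 2,\ 4,\ 5,\ 4,\ 2,\ 1 .$$
This is a case of Theorem 5.1, which holds for general hypersurfaces of degree $d>4n$ in $\mathbb P^n$. Theorem 4.1 applies to arbitrary hypersurfaces. It shows that the homotopy groups of an orbit closure in degrees up to about $k^2/2$ depend only on the limits that involve fewer than $k$ variables.

The results have the following limitations. Theorem 3.1 assumes that the stabilizer $\Gamma$ is finite, that $\deg C_{\rm red}\ge5$, and that no line in $C$ meets the rest of $C$ in a single point. If $\Gamma\neq1$, it describes a natural $\Gamma$-cover of $X$, as does the 'predegree' of [AF3]. We do not determine the ordinary Betti numbers for special curves.

Smooth varieties dominating $X$ were built for smooth curves in [AF1], and for curves with infinite stabilizer in [AF2]. For arbitrary curves, [AF3] works instead with a very singular blow-up, using the classification of limits proved in [AF4]. The weights and coordinates of §2 come from the germs in that classification. What is new is that they can be assembled into a variety with quotient singularities that is semismall over $X$. Later work, such as [LPT], [DPT] and [De], concerns degrees and equivariant classes. The last of these uses weighted blow-ups for $\mathrm{GL}(2)$. We know of no earlier computation of the invariants considered here.

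## §1. The invariants, and the strategy

We work over $\mathbb C$, with rational coefficients unless stated otherwise. We write $P$ and $IP$ for the Poincaré polynomials, in the variable $t$, of ordinary and intersection cohomology. Put
$$q=t^2,\qquad h=1+q+q^2 .$$

Let $C$ have equation $F$ of degree $d$, and let $X\subset\mathbb P^N$ be its orbit closure. It is the closure of the image of the rational map
$$c:\mathbb P^8\dashrightarrow\mathbb P^N,\qquad \sigma\mapsto F\circ\sigma ,$$
defined on the space of $3\times3$ matrices. The base locus consists of the matrices with image contained in $C$.

If the stabilizer $\Gamma$ is finite, let $\widehat X$ be the normalization of $X$ in the function field of $\mathrm{PGL}(3)$. Then $\widehat X/\Gamma$ is the normalization of $X$, so $IH^*(X)=IH^*(\widehat X)^\Gamma$. In particular, $IP(X)=IP(\widehat X)$ when $\Gamma$ is trivial.

We use the decomposition theorem in the following form. Let $\tilde c:\widetilde V\to X$ be a generically finite morphism of irreducible projective eightfolds. For an irreducible closed subset $W\subset\widetilde V$, set
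$$\delta(W)=\dim W-\dim\tilde c(W),$$
and let $Y_W$ be the normalization of $\tilde c(W)$ in the function field of $W$.

**Proposition 1.1.** *Suppose that $\widetilde V$ has quotient singularities and that $\dim W+\delta(W)\le8$ for all $W$. Call $W$ relevant if equality holds. Then, as Hodge structures,*
$$H^i(\widetilde V)\cong\bigoplus_{W\text{ relevant}}IH^{i-2\delta(W)}(Y_W)(-\delta(W)).$$

*Proof.* The source is a rational homology manifold and the map is semismall. By [BBD] and [BM], the direct image of the constant sheaf is the sum of the intersection complexes of the local systems spanned by the relevant components of fibers. The components that sweep out a given $W$ form the local system of the finite cover $Y_W\to\tilde c(W)$. Its intersection complex is the direct image of that of $Y_W$. Compatibility with Hodge structures follows from [Sa]. ∎

The summand for $W=\widetilde V$ is $IH^*(\widehat X)$. So we need a suitable $\widetilde V$, its Betti numbers, and the list of its relevant subvarieties.

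## §2. A model with quotient singularities

In this section $C$ is any plane curve not supported on a line.

### §2.1. The data

A point $p\in C$ is *parabolic* if, in some affine coordinates $(y,z)$ centered at $p$, all branches have the form $z=\alpha y^2+\cdots$ with the same $\alpha\ne0$. A *Newton point* is a non-parabolic point that is either singular on $C_{\rm red}$ or a flex of a nonlinear component. Every point of a nonlinear component is parabolic or Newton.

Let $f(y,z)$ be the affine equation at a Newton point $p$. We define its *sides* and *vertices* as follows.

* If there are at most two distinct tangent lines, take them as coordinate axes. Use all compact sides and all vertices of the Newton polygon of $f$. No side has slope $-1$.
* If there are at least three, count the tangent cone as one side, of slope $-1$. Then take each tangent line in turn as $z=0$. Add the sides of slope strictly between $-1$ and $0$, and the vertices from the right end of the side of slope $-1$ onward.

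Let $e_p$ be the number of sides, and $l_p$ the number of lines of $C$ through $p$. A vertex is *inner* if it lies on neither axis. The number of inner vertices is
$$v_p=e_p+l_p-1 .$$
For a side $\Sigma$, let $f_\Sigma$ be the corresponding part of $f$. Let $C_\Sigma$ be the curve $f_\Sigma=0$, completed to degree $d$ by a multiple of the line at infinity.

At any point of $C$, and for any tangent line $z=0$, consider the distinct nonzero Puiseux roots $z=\varphi(y)$ of order $>1$. A *cluster* is a set of at least two such roots, with a common leading term, consisting of all the roots that agree with one of them up to some order. Clusters are counted up to conjugation of the fractional powers of $y$. The *multiplicity* of a cluster is the sum of the multiplicities $s_\varphi$ of its roots in $f$.

Clusters are nodes of the Kuo–Lu tree [KL]. In the terminology of [AF3], sides give the limits of types III and IV, and clusters give those of type V.

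We use the following totals:

* $l$ is the number of distinct lines in $C$.
* $r$ is the number of distinct nonlinear components $C_i$, and $g$ is the sum of the genera of their normalizations $\widetilde C_i$.
* $e$ is the number of sides plus the number of clusters.
* $v=\sum v_p$.

**Proposition 2.1.** *There is an equivariant projective birational morphism $\widetilde V\to\mathbb P^8$ such that $\widetilde V$ has quotient singularities and $c$ lifts to a morphism $\tilde c:\widetilde V\to X$. Moreover,*
$$\begin{aligned}P(\widetilde V)/h={}&1+q^3+q^6+l(q+q^2)(1+q^3)+e(q+\dots+q^5)\\&+v(q+q^2)^2+(r+2gt+rq)(q+\dots+q^4),\end{aligned}$$
*and $H^3(\widetilde V)\cong\bigoplus_iH^1(\widetilde C_i)(-1)$.*

The proof occupies the rest of this section.

Given affine coordinates at $p$, write a matrix as a triple of linear forms $(\ell,\ell Y,\ell Z)$ with $\ell\ne0$. Then $Y$ and $Z$ lie in the three-dimensional space $A$ of affine functions on the *source plane* $\{\ell\ne0\}$, and
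$$F\circ\sigma=\ell^d f(Y,Z).$$
This open subset of $\mathbb P^8$ is a homogeneous bundle over the plane $\check{\mathbb P}^2$ of lines $[\ell]$, with fiber $A^2$. We modify the fiber, equivariantly for the affine group of the source plane. A base point is a point where $f(Y,Z)$, divided by the common factor of its coefficients, is the zero polynomial.

### §2.2. Sides and lines

Let $p$ be a Newton point with at most two tangent lines. Let $(m_i,n_i)$ be the primitive inner normals of its sides, ordered by increasing $n_i/m_i$. Consider the tuples
$$(\widetilde Y,\tau_1,\dots,\tau_{e_p},\widetilde Z)\in A\times\mathbb C^{e_p}\times A$$
in which any two vanishing entries are adjacent. Map them to $A^2$ by
$$Y=\widetilde Y\prod\tau_i^{m_i},\qquad Z=\widetilde Z\prod\tau_i^{n_i},$$
and divide by the $e_p$-dimensional torus of rescalings that preserve this map.

This is the usual quotient construction of the toric surface of the Newton polygon, with the two end coordinates replaced by vectors. The result is a simplicial toric variety. It is projective over $A^2$, and isomorphic to $A^2$ away from the origin.

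If $p$ has $k\ge3$ tangent lines, first blow up the origin of $A^2$. The exceptional $\mathbb P^5$ contains $k$ disjoint planes, one for each tangent line. Near each plane perform the construction above, with $(m_1,n_1)=(1,1)$.

Next, for each line $L\subset C$, take the normalized blow-up of the pulled-back ideal of the $\mathbb P^5$ of matrices with image in $L$. In the coordinates above this blows up $\widetilde Z=0$ or $\widetilde Y=0$. Two such centers meet only when $e_p=0$, and then transversally. So only quotient singularities occur.

The fiber over the origin of $A^2$ now consists of the following pieces. We list their virtual Poincaré polynomials and the value of $f(Y,Z)$ after removal of the common factor.

| Piece | Polynomial | Value |
|---|---|---|
| side of slope $\ne-1$: $(A\setminus0)^2/\mathbb C^*$ | $(q-1)h^2$ | $f_\Sigma(\widetilde Y,\widetilde Z)$ |
| side of slope $-1$: $\mathbb P^5$ minus $k$ planes | $(q-1)h^2-(k-2)h$ | $f_\Sigma(\widetilde Y,\widetilde Z)$ |
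| inner vertex $(i,j)$: $\mathbb PA\times\mathbb PA$ | $h^2$ | $\widetilde Y^i\widetilde Z^j$ |
| vertex on an axis: $\mathbb PA$ | $h$ | $\widetilde Y^i$ or $\widetilde Z^j$ |

The total is
$$e_p(q-1)h^2+v_ph^2+(2-l_p)h=1+l_p(q+q^2)+e_p(q+\dots+q^5)+v_p(q+q^2)^2.\tag{2.1}$$

A base point in this fiber must annihilate a factor $\widetilde Z^m-\alpha\widetilde Y^n$ with $m\ne n$. Comparing degrees shows that $\widetilde Y$ and $\widetilde Z$ are then constant. Thus there is one base point for each conjugacy class of leading terms of nonlinear branches.

### §2.3. Clusters

Choose an origin in the source plane, so that $A=\mathbb C\oplus A_0$. Choose $D$ such that all exponents of all roots lie in $\frac2D\mathbb Z$, and put $y=\tau^D$.

Let $\psi=\alpha y^\lambda+\cdots$ be a Puiseux series with $\lambda>1$. Define *$(\psi,\gamma)$-coordinates* $(\tau,a,\beta)\in\mathbb C\times A_0\times A$ by
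$$Y=y+y^{1+(\gamma-\lambda)/2}a,\qquad Z=\psi(y)+\psi'(y)(Y-y)+y^\gamma\beta .$$
We allow either $\gamma\ge\lambda$, or $\gamma=0$ and $\lambda=2$ with $\psi$ holomorphic in $y$. Altering $\psi$ by terms of order $>\gamma$ is a holomorphic change of coordinates fixing the origin.

By a *unit* we mean a power series on the source plane, with coefficients holomorphic in $(\tau,a,\beta)$, which is a nonzero constant when $a=\beta=0$ and $\tau$ is small. Taylor's formula gives
$$Z-\psi(Y)=y^\gamma(\beta-ua^2),\tag{2.2}$$
where $u$ is a unit with value $\kappa=\alpha\lambda(\lambda-1)/2$ at the origin.

Each remaining base point has the following property.

> (∗) A neighborhood is a finite quotient of a neighborhood of $0$ in $(\psi,\gamma)$-coordinates. There $f(Y,Z)$ is the product of a power of $\tau$, a unit, and $\prod_{\varphi\in R}(Z-\varphi(Y))^{s_\varphi}$, where $R$ is the set of roots with $\operatorname{ord}(\varphi-\psi)>\gamma$.

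The finite group consists of the substitutions $\tau\mapsto\zeta\tau$, with $\zeta^D=1$ and $Y,Z$ unchanged, that preserve $R$. For the base points found in §2.2, take $\psi=\alpha y^\lambda$ and $\gamma=\lambda$. At a parabolic point, take $\psi=\alpha y^2$ and $\gamma=0$.

Suppose that $R$ has at least two elements, so that it is a cluster. Let $\gamma'$ be the first exponent at which its roots do not all agree, and replace $\psi$ by their common truncation below $\gamma'$. If $\gamma=0$, this truncation is a polynomial, because $R$ is stable under all conjugations. Let $c_\varphi$ be the coefficient of $y^{\gamma'}$ in $\varphi$.

Blow up the origin with weights
$$\operatorname{wt}(\tau,a,\beta)=\bigl(1,\ D(\gamma'-\gamma)/2,\ D(\gamma'-\gamma)\bigr).$$
By (2.2), this is the normalized blow-up of the ideal generated by the Taylor coefficients of $(Z-\psi(Y))^D$ and $Y^{D\gamma'}$. It is therefore independent of the affine coordinates on the source plane, and invariant under the finite group. It descends to an equivariant normalized blow-up of an ideal cosupported at the point, so it is algebraic and projective. Its exceptional fiber is a finite quotient of a weighted $\mathbb P^5$.

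For these weights the initial form of $Y$ is $y$. So by (2.2), the value on the exceptional fiber is
$$\prod_{\varphi\in R}\bigl(Q-c_\varphi y^{\gamma'-\gamma}\bigr)^{s_\varphi},\qquad Q=\beta-\kappa a^2 .\tag{2.3}$$
This vanishes only at the points $a=0$, $\beta=c_\varphi y^{\gamma'-\gamma}$. They lie in the $\tau$-chart of the blow-up, whose coordinates are the $(\psi,\gamma')$-coordinates. Each satisfies (∗) for the pair $(\psi+c_\varphi y^{\gamma'},\gamma')$, with a smaller set $R$.

We repeat this step. After one blow-up for each cluster, every $R$ consists of a single root.

### §2.4. Nonlinear components

When $R=\{\varphi\}$, take $\psi=\varphi$. By (2.2), the base locus is the $\tau$-axis. Up to a principal factor and integral closure, the base ideal is a power of the ideal generated by the coefficients of $\beta$ and $a^2$. Globally, the base locus is now the disjoint union of the varieties $\widetilde C_i\times\check{\mathbb P}^2$.

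Let $\widetilde V$ be the normalized blow-up of the base ideal. In the charts it is the blow-up of the axis with weight $1$ on $a$ and weight $2$ on $\beta$. So $\widetilde V$ has quotient singularities, and $\tilde c$ is a morphism.

Let $\mathcal Q$ be the variety of pairs $([\ell],[Q])$, where $Q=\beta+a^2$ is a polynomial on $\{\ell\neq0\}$. It is a bundle over $\check{\mathbb P}^2$ with fiber $\mathbb P(1,1,2,2,2)$. The exceptional divisor $E_i$ over $C_i$ is in algebraic bijection with $\widetilde C_i\times\mathcal Q$. On it $\tilde c$ takes the value $\ell^dQ^s$, where $s$ is the multiplicity of $C_i$.

The cohomology of $\widetilde V$ is pure, so it can be computed by adding classes of strata. We start from $P(\mathbb P^8)=h(1+q^3+q^6)$ and add:

* $(q+q^2)P(\mathbb P^5)$ for each line;
* $h$ times the last two terms of (2.1) for each Newton point;
* $h(q+\dots+q^5)$ for each cluster;
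* $h\,P(\widetilde C_i)(q+\dots+q^4)$ for each $C_i$.

The same count is valid in the Grothendieck group of Hodge structures, which gives the statement about $H^3$. This proves Proposition 2.1. ∎

## §3. Intersection Betti numbers, and the Euler characteristic

Three more numbers enter the formula:

* $w_1$ is the number of lines meeting $C$ in exactly one point.
* $w_2$ is the number of points of $C_{\rm red}$ of multiplicity $\deg C_{\rm red}-1$.
* $w_3$ is the number of lines of $C$ meeting the other components in exactly two points.

**Theorem 3.1.** *Let $C$ be a plane curve with finite stabilizer and $\deg C_{\rm red}\ge5$. Assume that no line of $C$ meets the other components in just one point. Then $\tilde c$ is semismall, and*
$$\begin{aligned}\frac{IP(\widehat X)}{1+q+q^2}={}&1+q^3+q^6+l\,(q+q^2+q^4+q^5)+r\,(q^2+q^3+q^4)\\&+2g\,t\,(q+q^2+q^3+q^4)+e\,(q+\dots+q^5)+v\,(q^2+2q^3+q^4)\\&-w_1q^3-w_2\,q^2h-w_3\,q\,h^2 .\end{aligned}$$
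*Moreover, $IH^3(\widehat X)\cong\bigoplus_iH^1(\widetilde C_i)(-1)$ as Hodge structures. If the stabilizer is trivial, these statements hold for the orbit closure $X$ itself.*

We give three examples before the proof.

**Example 3.2.** A general curve of degree $d\ge5$ has $3d(d-2)$ flexes, each with one side. Hence
$$IP(X)=h\Bigl[1+q^2+2q^3+q^4+q^6+(d-1)(d-2)\,t\,(q+\dots+q^4)+3d(d-2)(q+\dots+q^5)\Bigr].$$
The abstract variety $X$ determines the Jacobian of $C$ up to isogeny.

**Example 3.3.** Consider an irreducible singularity of multiplicity $m$, with tangent contact $n$ and with $\rho$ Puiseux pairs.

* If $n/m$ is not an integer, there are one side and $\rho-1$ clusters.
* If $n=2m$, the point is parabolic and there are $\rho$ clusters.
* If $n/m$ is an integer $\ge3$, there are one side and $\rho$ clusters.

So the point contributes nothing to $v$. It contributes $\rho$ to $e$ in the first two cases and $\rho+1$ in the third. This is the topological counterpart of [AF3, Theorem 5.1].

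**Example 3.4.** Take a line, two points on it, and two more general lines through each point. Then $l=5$, $e=2$, $v=10$ and $w_3=1$, and the formula reduces to $h(1+q)^6$. As a check, this description of the configuration gives a tower of six $\mathbb P^1$-bundles over $\check{\mathbb P}^2$, which is a small resolution of $\widehat X$.

*Proof of Theorem 3.1.* We begin with three observations.

(a) Let $C'$ be a reduced curve of degree $k$, and consider an irreducible one-parameter family of lines. If the family is the pencil through a singular point of multiplicity $m$, its general member meets $C'$ in $k-m+1$ points. Otherwise the general member is transversal or simply tangent, and meets $C'$ in at least $k-1$ points.

(b) Every inner vertex $(i,j)$ satisfies $i+j<d$. For a vertex of the tangent cone, this holds because $C$ is not a union of concurrent lines. Along the sides attached to a tangent line $z=0$, the sum $i+j$ increases. An inner vertex with $i+j=d$ would therefore be the last one. Then $z=0$ would be a component meeting the others only at $p$, which is excluded.

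(c) Every $C_\Sigma$ has a one-dimensional stabilizer. For slope $-1$, the curve consists of at least three concurrent lines and the line at infinity. For other slopes it contains a curve $z^m=\alpha y^n$, where we may assume $m<n$. This settles the claim unless $(m,n)=(1,2)$.

In that case $f_\Sigma=y^iz^j\prod(z-\alpha_ky^2)^{s_k}$. The identity component of the stabilizer fixes two points on a conic if $i>0$, or if there are two distinct $\alpha_k$. It also does so if $j>0$, since by (b) the line at infinity is then a component. In the remaining case $p$ is parabolic, so it has no sides.

In particular, $(C_\Sigma)_{\rm red}$ has degree at least $3$ and is not a union of concurrent lines.

We now list the proper subvarieties $W$ with $\dim W+\delta(W)\ge8$. The components of the loci where the fiber dimension is at least a given number are invariant, so it suffices to consider invariant $W$.

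Orbits of dimension $\le4$ consist of curves supported on at most two lines. The smallest orbit, that of $d$-fold lines, has dimension $2$. So one of the following holds:

* $W$ is a contracted divisor;
* $\dim W=6$, and its image consists of curves supported on at most two lines;
* $\dim W=5$, and its image consists of $d$-fold lines.

We distinguish cases according to the position of the general point of $W$.

*Outside the base locus of $c$.* Here $W$ is the closure of the set of rank-two matrices whose image varies in a family of lines of dimension $\dim W-5$.

By [PRT, Theorem 4.1], if a reduced plane curve has finite stabilizer, then the map from parametrized lines to divisors on $\mathbb P^1$ has maximal rank. Since $\deg C_{\rm red}\ge5$, this map is generically finite. So the divisor of rank-two matrices is not contracted.

If $\dim W=6$, then by (a) the family is the pencil through a point counted by $w_2$. The two intersection points pull back to two lines of the source. Hence $Y_W=(\check{\mathbb P}^2)^2$ and $\delta=2$.

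If $\dim W=5$, the image line is counted by $w_1$. Then $Y_W=\check{\mathbb P}^2$ and $\delta=3$.

*Over a line $L\subset C$, away from the Newton points.* Let $L$ have multiplicity $s$ and residual curve $F'=0$. The points here are pairs $(\sigma,[u])$, with $\operatorname{im}\sigma\subset L$ and $u$ a linear form. They map to $u^s\cdot(F'\circ\sigma)$.

The pairs with $\sigma$ of rank one form a fivefold with one-dimensional fibers, so they contribute nothing. For rank two the fibers are finite unless $L$ is counted by $w_3$. In that case they are curves, and the whole divisor has $Y_W=(\check{\mathbb P}^2)^3$ and $\delta=1$.

*On a vertex.* For an inner vertex, $\tilde c$ sends three linear forms to a product of their powers. The exponents are positive by (b), so this map is finite. The piece belonging to any other vertex has dimension $4$.

*On a side $\Sigma$.* This piece is the quotient by $\mathbb C^*$ of an open set of matrices $\sigma$, and its points map to $C_\Sigma\circ\sigma$. By (c) it is not contracted.

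Its only invariant divisor comes from the rank-two matrices. A general line meets $C_\Sigma$ in at least three points, so this divisor contributes nothing. A five-dimensional $W$ would require a one-parameter family of lines meeting $C_\Sigma$ in one point, which (a) excludes.

*On a cluster.* The locus where $Q$ is constant has dimension $3$. Elsewhere, fix $\ell$ and the value of (2.3). By unique factorization, there are finitely many choices, up to scalars, for two factors with distinct $c_\varphi$. Their difference is constant, which fixes their relative scale. So the fibers for fixed $\ell$ are finite, and $\delta\le2$.

At a general point, $\ell$ is the common tangent of the conics in (2.3). Hence the divisor is not contracted. A six-dimensional $W$ would have to be the irreducible divisor where the conic $Q$ is singular. But at a general point of that divisor, (2.3) defines at least four distinct lines.

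*On $E_i$.* Since $d>2s$, the line $\ell$ is a component of $\ell^dQ^s$. So $\mathcal Q\to X$ is finite, and all fibers of $E_i\to X$ are curves. The only contribution is $W=E_i$, with $Y_W=\mathcal Q$ and $\delta=1$.

Every $W$ found has $\dim W+\delta(W)=8$, so $\tilde c$ is semismall. Proposition 1.1 gives
$$P(\widetilde V)=IP(\widehat X)+r\,q\,h\,(1+\dots+q^4)+w_1q^3h+w_2q^2h^2+w_3q\,h^3 .$$
The extra summands have no odd cohomology. Both assertions now follow from Proposition 2.1. ∎

The Euler characteristic needs none of the hypotheses of Theorem 3.1. If $C$ is supported on a line, then $X\cong\mathbb P^2$. For any other curve, let $\mathcal E(C)$ be the set consisting of

* all vertices $(i,j)$ at Newton points;
* the pairs $(s,0)$ and $(2s,0)$, where $s$ is the multiplicity of a cluster or of a nonlinear component.

**Theorem 3.5.** *The Euler characteristic of $X$ is the number of distinct monomials*
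$$x_a^{\,d-i-j}\,x_b^{\,i}\,x_c^{\,j},\qquad (i,j)\in\mathcal E(C),\quad a,b,c\in\{0,1,2\},$$
*where $a,b,c$ need not be distinct.*

*Proof.* Let $T$ be the diagonal torus. By [BB], $\chi(X)=\chi(X^T)$, and $X^T$ is the set of monomials in $X$. All the listed monomials are among the values of $\tilde c$ found in §2.

Conversely, by Borel's fixed point theorem every monomial in $X$ is the image of a $T$-fixed point of $\widetilde V$. Such a point lies over a rank-one matrix for which $\ell$ is a coordinate. The weight vectors of $A$ are then $1$ and the two coordinates of the source plane. We go through the pieces.

* Outside the base locus, the value is $\ell^d$.
* On a side with normal $(m,n)$, the vectors $\widetilde Y,\widetilde Z$ must have weights in the ratio $m:n$. So they are constant if $m\neq n$, and proportional if $m=n$. The value is then a specialization of a vertex monomial.
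* On a vertex, the value is a vertex monomial. Over a point of a line of $C$ that is not a Newton point, it is a specialization of one.
* On a cluster, either $Q$ is constant, or $\tau=0$ and $Q$ is a coordinate or its square.
* On $E_i$, the polynomial $Q$ is constant, a coordinate, or the square of a coordinate.

All these values are in the list. ∎

For example, $\chi(X)=6$ for a conic, $9$ for a smooth cubic, and $21$ for a general curve of degree at least $7$.

## §4. A Lefschetz theorem in all dimensions

From now on, $\mathbb P^N$ is the space of forms of degree $d\ge2$ in $x_0,\dots,x_n$. A form *needs at least $k$ variables* if its first partial derivatives span a space of dimension at least $k$.

**Theorem 4.1.** *Let $X\subset X'\subset\mathbb P^N$ be nonempty closed $\mathrm{PGL}(n+1)$-invariant subsets. Suppose that every form in $X'\setminus X$ needs at least $k$ variables. Then*
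$$\pi_i(X',X)=0\quad\text{and}\quad H_i(X',X;\mathbb Z)=0\qquad\text{for } i<\binom{k+1}2-1 .$$

The use of unipotent groups to control low-degree topology goes back to Horrocks [Ho]; see also [Hu]. The quadratic range comes from the following estimate.

Let $\mathcal B$ be the Borel group whose Lie algebra $\mathfrak b$ is spanned by the operators $x_j\partial_i$ with $j\ge i$. Let $\mathcal U$ be its unipotent radical, with Lie algebra $\mathfrak u$.

**Lemma 4.2.** *If $G$ needs at least $k$ variables, then $\dim\mathfrak bG+\dim\mathfrak uG\ge\binom{k+1}2$.*

*Proof.* Choose $i_1<\dots<i_k$ such that the derivatives $\partial_{i_a}G$ are independent, and fix a monomial order. Gaussian elimination gives forms
$$g_a\in\langle\partial_{i_1}G,\dots,\partial_{i_a}G\rangle$$
with distinct leading monomials $m_a$. The product $x_{i_b}g_a$ lies in $\mathfrak bG$ for $b\ge a$, and in $\mathfrak uG$ for $b>a$.

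The set $S_a=\{x_{i_b}m_a:b\ge a\}$ has $k-a+1$ elements. Two of these sets share at most one element, namely the least common multiple of the two monomials $m_a$. So $S_a$ has at least $k-2a+2$ elements not in any earlier set. Counting leading monomials gives
$$\dim\mathfrak bG\ge k+(k-2)+(k-4)+\cdots,$$
where only positive terms are kept. The same argument gives $\dim\mathfrak uG\ge(k-1)+(k-3)+\cdots$. Add the two inequalities. ∎

*Proof of Theorem 4.1.* The orbit $\mathcal B[G]$ is isomorphic to $\mathbb C^a\times(\mathbb C^*)^b$, where $a=\dim\mathfrak uG$ and $a+b=\dim\mathfrak bG-1$. Its compactly supported cohomology vanishes below degree $2a+b$. For $[G]\in X'\setminus X$, the lemma gives
$$2a+b\ge\nu:=\binom{k+1}2-1 .$$

By Rosenlicht's theorem, $X'\setminus X$ has a finite stratification in which each stratum carries a morphism whose fibers are the $\mathcal B$-orbits. Apply the Leray spectral sequences with compact supports, and then the exact sequences of the stratification. With coefficients in any field, we obtain
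$$H^i(X',X)=H^i_c(X'\setminus X)=0\qquad(i<\nu).$$
This proves the statement about homology.

The group $\mathcal U$ has a single fixed point in $\mathbb P^N$, so $X$ and $X'$ are connected. For a unipotent group acting on a connected projective variety, the fundamental group of the fixed locus surjects onto that of the variety [Gr]. Hence $X$ and $X'$ are simply connected, and the relative Hurewicz theorem applies. ∎

**Example 4.3.** The range cannot be enlarged. Let $X'$ consist of all quadrics in $k$ variables, and $X$ of the singular ones. The complement is smooth of complex dimension $\nu$, and retracts onto a closed manifold of real dimension $\nu$. So $H^\nu(X',X;\mathbb Z/2)\ne0$.

**Corollary 4.4.** *Let $X$ be the orbit closure of any smooth hypersurface of degree $d\ge3$ in $\mathbb P^n$. If $n\ge\binom{d+m-1}m+m-1$, then $\pi_i(X)\cong\pi_i(\mathbb P^N)$ for $i<\binom{m+3}2-2$.*

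*Proof.* Under this bound, the restrictions of the equation to parametrized $m$-planes are dense among forms in $m+1$ variables [St, Theorem 1.1 and its proof]. Apply Theorem 4.1 with $X'=\mathbb P^N$ and $k=m+2$. ∎

## §5. Ordinary Betti numbers of general hypersurfaces

Let $n\ge2$, and let $F$ be a general form of degree $d>4n$, with orbit closure $X$. Let $M=\mathbb P^{n^2+2n}$ be the space of matrices and $S\cong\mathbb P^n\times\check{\mathbb P}^n$ its rank-one locus. Put $U=M\setminus S$.

Let $\widetilde M$ be the closure of the graph of $c$, and $E$ the preimage of $S$ in $\widetilde M$. Let $B\subset X$ be the image of $E$.

We show below that every $G\in B$ has a unique linear factor $\ell$ of multiplicity $>d/2$. Let $B_1$ be the set of forms $\ell^{d-1}u$ with $u$ linear. For $G\in B\setminus B_1$, regard $G/\ell^d$ as a polynomial on $\{\ell\ne0\}$, up to scalars and modulo affine functions. Let $J$ be the set of these classes, each paired with its $[\ell]$. It records the osculating limits of the hypersurface.

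**Theorem 5.1.** *We have*
$$P(X)=1+q+\dots+q^{n^2+2n}+q^{n+1}P(J).$$
*The Betti numbers of $X$ first differ from those of projective space in degree $2n+2$. For $n=2$,*
$$P(X)=1+q+q^2+2q^3+4q^4+5q^5+4q^6+2q^7+q^8 .$$

**Lemma 5.2.** *The map $c$ is a homeomorphism from $U$ onto $X\setminus B$. For $(\sigma,G)\in E$, the equation $\ell$ of $\ker\sigma$ divides $G$ with multiplicity at least $d-2n+1$.*

*Proof.* Point–line flags depend on $2n-1$ parameters. So every line meets the general hypersurface $F=0$ with multiplicity at most $2n-1$ at each point. Hence $c$ is defined on $U$, and no form in $c(U)$ has a linear factor of multiplicity $\ge2n$.

Let $(\sigma,G)\in E$ be the limit of $(\sigma_i,F\circ\sigma_i)$ with $\sigma_i$ invertible, and let $L$ be a general line. We may assume that the lines $\sigma_i(L)$ converge. Then a small neighborhood of the point $\operatorname{im}\sigma$ contains at most $2n-1$ zeros of $F|_{\sigma_i(L)}$, for large $i$.

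On compact subsets of $L\setminus\ker\sigma$, the maps $\sigma_i$ converge uniformly to that point. By Hurwitz's theorem, $G|_L$ has at most $2n-1$ zeros outside $\ker\sigma$. This proves the second assertion. It follows that $c(U)\cap B=\emptyset$, so $c:U\to X\setminus B$ is proper and surjective.

For injectivity, consider non-proportional embeddings $\iota,\iota':\mathbb C^2\to\mathbb C^{n+1}$, up to simultaneous reparametrization. We count the linear conditions that $F\circ\iota=F\circ\iota'$ imposes on $F$.

* If the images differ, there are $4n$ parameters. There are at least $d$ conditions, as one sees from the multiples of a linear form vanishing on just one image.
* If $\iota'=\iota g$ and the fixed space of $g$ on binary forms has dimension $\le1$, there are at most $2n+2$ parameters and at least $d$ conditions.
* Otherwise $g$ lies in one of finitely many semisimple conjugacy classes. There are then $2n$ parameters and at least $\lceil d/2\rceil$ conditions.

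So no such pair exists for general $F$. Restricting two elements of $U$ to general lines of the source shows that $c|_U$ is injective. ∎

*Proof of Theorem 5.1.* By the lemma, the pairs $(M,S)$, $(\widetilde M,E)$ and $(X,B)$ all have relative cohomology $H_c^*(U)$. The sequence of $(M,S)$ shows that the odd part of $H^*_c(U)$ is the image of the coboundary $\partial_M$. It also shows that the even part injects into $H^*(M)$. The even part therefore injects into $H^*(\widetilde M)$, and hence into $H^*(X)$.

Let $\eta$ and $\theta$ be the hyperplane classes of $M$ and $X$, so that $\theta=d\eta$ on $U$. Both $S$ and $B$ map continuously to $\check{\mathbb P}^n$, by the kernel and by $\ell$ respectively, and the two maps agree on $E$. Write $\xi$ for the pulled-back hyperplane class. Coboundaries are linear over the cohomology of the ambient space, so
$$\partial_X(\theta^a\xi^b)=d^a\,\partial_M(\eta^a\xi^b).$$

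The classes $\eta$ and $\xi$ generate $H^*(S)$. Thus the image of $\partial_X$ is also exactly the odd part of $H_c^*(U)$. Comparing the two long exact sequences gives
$$P(X)=P(M)-P(S)+P(B).\tag{5.1}$$

A transversal line shows that $B_1\subset B$. The set $B_1$ is homeomorphic to $\mathbb P^n\times\mathbb P^n$, and its cohomology is generated by $\theta$ and $\xi$. Hence $P(B)-P(S)$ is the Poincaré polynomial of $H_c^*(B\setminus B_1)$.

Let $G\in B\setminus B_1$. Write $G=\lim\epsilon_i^{-1}F\circ\sigma_i$, with $\sigma_i\to p\otimes\ell$. Then $F(p)=0$, so $\epsilon_i\to0$. Since the hypersurface is smooth, there is a vector $w$ with $\partial_wF(p)=1$. For any linear form $u$, Taylor's formula gives
$$\lim\epsilon_i^{-1}F\circ(\sigma_i+\epsilon_i\,w\otimes u)=G+\ell^{d-1}u .$$

So each fiber of $B\to\check{\mathbb P}^n$ is a cone, with vertex the fiber of $B_1$. Consequently $J$ is projective, and $B\setminus B_1\to J$ is a bundle with fiber $\mathbb C^{n+1}$. Together with (5.1), this proves the first formula. A tangent line shows that $J\ne\emptyset$, which gives the second assertion.

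For $n=2$, the computations of §2 show that the polynomials occurring in $B$ are $Z+Y^3$ and $\beta+a^2$. Modulo affine functions and scalars, they become $(x+b)^3$ and $x^2$, where $x$ is a linear function and $b\in\mathbb C$. Thus $J$ is the union of the flag variety and an affine line bundle over it, and
$$P(J)=(1+q)^2(1+q+q^2).$$
Substituting gives the last formula. ∎

For a general plane curve of degree at least $9$, the ordinary Betti numbers of $X$ therefore do not even detect the degree, whereas $IH^3(X)$ recovers the rational Hodge structure of the curve. We do not know whether a semismall model with quotient singularities exists for hypersurfaces of higher dimension.
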